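\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{As}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbb X}
\newcommand{\Pin}{\PP_{\rm in}}
\newcommand{\Pout}{\PP_{\rm out}}
\newcommand{\risk}{\rho_{\rm out}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvar}{{\rm CVaR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Optimal Wasserstein Radii for Data-Driven Inverse Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

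\begin{document}

\begin{abstract}
An observer who infers an agent's objective from $N$ imperfect signal-response pairs in $\R^{m+n}$ can minimize the worst-case conditional value-at-risk of the suboptimality loss over a Wasserstein ball. For linear hypotheses this is a conic program. Its optimal value is known to bound the out-of-sample risk of its solution once the radius exceeds the noise level by a term of order $N^{-1/(m+n)}$. We determine the smallest admissible radius up to a universal constant. For data of diameter $D$, risk level $\alpha$, $d$ parameters and feasible sets with $\nu$ vertices, it has order $D\min\{\alpha,\sqrt{\alpha d/N}+(d/N)\log(2\nu/\alpha)\}$. Without a bound on $\nu$ the curse of dimensionality is real, even for $d=3$ and a unique minimizer. The curse affects only the minimizer, however. For every convex loss, the same optimal value certifies the centroid of a set of near-optimal models at a radius of order $D\min\{\alpha,\sqrt{\alpha d/N}\}$, and no estimator can do with less.
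\end{abstract}

\maketitle

\section{Introduction}

Inverse optimization turns a record of decisions into a model of the decision maker. An agent receives a signal $s\in\R^m$ and responds with a cheap element $x$ of a feasible set $\X(s)\subseteq\R^n$. An observer sees $N$ such pairs, selects a cost function from a family with $d$ parameters, and wants to know how well it will explain future responses. The first data-driven methods minimize an empirical loss \cite{ASS,BGP,KWB}, which can be optimistic when the data are noisy or the model is misspecified.

Mohajerin Esfahani, Shafieezadeh-Abadeh, Hanasusanto and Kuhn \cite{MSHK} minimize instead the worst-case conditional value-at-risk (CVaR) of the suboptimality loss over a Wasserstein ball around the data. Their main result has two parts. For linear hypotheses the problem is a finite conic program \cite[Theorem~5.2]{MSHK}. Its optimal value is, with high confidence, an upper bound on the out-of-sample risk of its solution \cite[Proposition~4.4]{MSHK}. The second part asks the ball to contain the true distribution. The radius must therefore exceed the noise level by a term of order $N^{-1/(m+n)}$.

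Later work has shown that smaller balls can suffice. Radii of order $N^{-1/2}$ are available for affine prediction models \cite{SKM,ZMW}, and for more general losses at the price of a remainder term in the bound \cite{Gao}. Bounds without a remainder were obtained by Azizian, Iutzeler and Malick \cite{AIM} and, in the most general form known to us, by Le and Malick \cite[Theorem~3.1]{LM}. The latter theorem treats expected losses on a compact sample space. It assumes a finite Dudley entropy, a positive critical radius and a sample size above a threshold. Its radius is $N^{-1/2}$ times a constant that involves the entropy, the size of the losses and an implicit lower bound on a dual multiplier, which depends on the unknown distribution. It thus leaves open which radius an observer can safely use, and it comes without a lower bound.

A separate line of research studies other estimators. Fatemi, Maskan, Sra and Mohajerin Esfahani \cite{FMSM} prove $O(d/N)$ generalization bounds for noiseless demonstrations. Gupta et al.\ \cite{Gup} and Sakaue \cite{Sak} obtain optimal regret bounds for online inverse optimization, the latter also for suboptimal responses. These results do not address the validity of the robust optimal value as a risk bound, which is our subject.

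Let $\alpha$ be the CVaR level, $1-\beta$ the confidence, $\eps_0$ the noise level and $D$ the diameter of the support of the data. Put $\kappa=(d+\log(1/\beta))/N$, and suppose for now that the observed responses are feasible. Our contributions are as follows.
\begin{itemize}[leftmargin=2em,itemsep=1mm]
\item If the feasible sets have at most $\nu$ vertices, then the optimal value of the program of \cite{MSHK} bounds the out-of-sample risk of each of its minimizers as soon as
\[
\eps\ \ge\ \eps_0+CD\min\Big\{\alpha,\ \sqrt{\alpha\kappa}+\frac dN\log\frac{2\nu}{\alpha}\Big\}
\]
(Theorem~\ref{thm:poly}). The constant $C$ is universal. There is no remainder term, no nondegeneracy condition and no explicit dependence on the signal dimension.
\item This radius is optimal in $N$, $d$, $\nu$, $\alpha$, $\beta$ and $D$ simultaneously (Theorem~\ref{thm:lower}).
\item One would like to delete the term involving $\nu$. This is impossible: with $d=3$, the unique minimizer can violate its bound with certainty at a radius of order $N^{-2/(m-2)}$ (Theorem~\ref{thm:curse}).
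\item The term does disappear if the minimizer is replaced with the centroid of a set of near-optimal models. The same optimal value is then a valid bound for $\eps\ge\eps_0+CD\min\{\alpha,\sqrt{\alpha\kappa}\}$, for all convex losses and all feasible sets (Theorem~\ref{thm:center}). No estimator admits a smaller order.
\end{itemize}

Several ideas come from stochastic convex optimization. Splitting a convex loss into an affine minorant and a non-negative remainder is due to Carmon, Livni and Yehudayoff \cite{CLY}. We apply this device jointly to the model and the transport multiplier, which removes the need for a Lipschitz constant or for bounds on the multiplier. Two of our hard instances use the spherical caps of Feldman \cite{Fel}, and one encodes the sample in the minimizer, in the spirit of Burla and Livni \cite{BL}. The comparison of volumes in Section~\ref{sec:center} is familiar from the analysis of exponential weights \cite{BK}.

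Section~\ref{sec:dro} describes the model, and Section~\ref{sec:value} studies its optimal value. Section~\ref{sec:poly} treats polyhedral feasible sets, Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:center} treats general convex hypotheses. Two routine proofs are given in Appendix~\ref{app}.

\medskip
\noindent{\bf Notation.} We write $y_+=\max\{y,0\}$, and $\wh\E$ denotes a sample average. The letters $c$, $C$ and $C_0$ stand for positive universal constants. The $1$-Wasserstein distance $W$ is induced by an arbitrary norm on $\R^{m+n}$. For $\alpha\in(0,1]$ we use both formulas
\begin{equation}\label{cvar}
\cvar(Y)=\inf_\tau\Big\{\tau+\tfrac1\alpha\E(Y-\tau)_+\Big\}=\max\Big\{\tfrac1\alpha\E[wY]:0\le w\le1,\ \E w=\alpha\Big\}.
\end{equation}
If $Y$ is bounded, the infimum is attained at a quantile $\tau$ that lies between the extreme values of $Y$ and satisfies $\PP[Y>\tau]\le\alpha$.

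\section{Distributionally Robust Inverse Optimization}\label{sec:dro}

Let $\Xi=\{(s,x):s\in\mathbb S,\ x\in\X(s)\}$ be the closed set of feasible signal-response pairs. The suboptimality loss of a hypothesis $F_\theta$, $\theta\in\Theta\subset\R^d$, at $\xi=(s,x)$ is
\[
\ell_\theta(\xi)=F_\theta(s,x)-\min_{y\in\X(s)}F_\theta(s,y).
\]
For linear hypotheses we have $F_\theta(s,x)=\inner\theta x$ and $d=n$. Our upper bounds use only the following properties.

\begin{As}[Convex loss]\label{as:loss}
The search space $\Theta$ is a union of at most $2d$ compact convex sets, called pieces. Each $\ell_\theta:\Xi\to[0,\infty)$ is Borel and grows at most linearly. For each $\xi$, the map $\theta\mapsto\ell_\theta(\xi)$ is convex and lower semicontinuous on every piece.
\end{As}

The assumption holds in the setting of \cite[Theorem~5.2]{MSHK}, whose search spaces are the $\infty$-norm sphere, the simplex and norm balls. On a compact $\Xi$ it also covers the suboptimality, first-order and bounded rationality losses of smooth convex hypotheses that are linear in $\theta$, such as quadratic ones.

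\begin{As}[Imperfect samples]\label{as:data}
The samples $\wh\xi_1,\dots,\wh\xi_N$ are drawn independently from $\Pin$, whose support has diameter at most $D>0$. Future pairs follow a distribution $\Pout$ on $\Xi$ with $W(\Pin,\Pout)\le\eps_0$.
\end{As}

Neither $\Xi$ nor the support of $\Pout$ needs to be bounded. Corollary~\ref{cor:tails} admits unbounded samples.

The out-of-sample risk is $\risk(\theta)=\cvar^{\Pout}(\ell_\theta)$. For a distribution $\mu$ on $\R^{m+n}$ set
\[
R_\mu(\theta,\eps)=\sup\big\{\cvar^\Q(\ell_\theta):\Q(\Xi)=1,\ W(\Q,\mu)\le\eps\big\},\qquad J_\mu(\eps)=\inf_{\theta\in\Theta}R_\mu(\theta,\eps).
\]
We write $\wh R_N$ and $\wh J_N$ if $\mu$ is the empirical distribution, and $J_{\rm out}$ if $\mu=\Pout$. The conic program of \cite{MSHK} computes $\wh J_N(\eps)$ and a minimizer of $\wh R_N(\cdot,\eps)$.

\begin{Def}[Certified model]
A model $\theta$ is certified at radius $\eps$ if $\risk(\theta)\le\wh J_N(\eps)$.
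\end{Def}

Fix $\beta\in(0,1)$ and recall that $\kappa=(d+\log(1/\beta))/N$. Our radii involve
\[
\eta_N=\min\{\alpha,\sqrt{\alpha\kappa}\}+\iota_N,\qquad
\eta_N(\nu)=\min\Big\{\alpha,\sqrt{\alpha\kappa}+\frac dN\log\frac{2\nu}\alpha\Big\}+\iota_N .
\]
Here $\iota_N=0$ if the noise is consistent, that is, if $\Pin(\Xi)=1$. Otherwise $\iota_N=\sqrt{\log(2/\beta)/N}$.

Let $\dist(\xi)$ be the distance from $\xi$ to $\Xi$, and let $\Delta_\mu=\E^\mu\dist(\xi)$. For $z=(\theta,\lambda)$ with $\lambda\ge0$ define
\[
u(z,\xi)=\sup_{\xi'\in\Xi}\Big\{\ell_\theta(\xi')-\lambda\big(\|\xi-\xi'\|-\dist(\xi)\big)\Big\}.
\]
This function is non-negative. On each piece it is convex and lower semicontinuous in $z$. In $\xi$ it is either identically infinite or $2\lambda$-Lipschitz. If $(\xi,\xi')$ is any random pair with $\xi'\in\Xi$, then \eqref{cvar} gives
\begin{equation}\label{weak}
\cvar\big(\ell_\theta(\xi')\big)\le\cvar(v)+\frac\lambda\alpha\,\E\big[\|\xi-\xi'\|-\dist(\xi)\big],
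\end{equation}
where $v=\ell_\theta(\xi')-\lambda(\|\xi-\xi'\|-\dist(\xi))\le u(z,\xi)$. The next lemma is a form of standard Wasserstein duality \cite{GK,MK} and is proved in Appendix~\ref{app}.

\begin{Lem}[Dual representation]\label{lem:dual}
If $\mu$ has bounded support and $\eps>\Delta_\mu$, then
\[
R_\mu(\theta,\eps)=\min_{\lambda\ge0}\Big\{\cvar^\mu\big(u(\theta,\lambda,\cdot)\big)+\lambda\,\frac{\eps-\Delta_\mu}\alpha\Big\}.
\]
\end{Lem}

The expression in braces is lower semicontinuous in $(\theta,\lambda)$ and coercive in $\lambda$. Hence $J_\mu(\eps)$ is attained.

\section{Fluctuations of the Optimal Value}\label{sec:value}

The proofs in Sections~\ref{sec:value}, \ref{sec:poly} and~\ref{sec:center} treat one piece of the search space at a time, and we denote this piece again by $\Theta$. We call an event \emph{typical} if it fails with probability at most $\beta'=\beta/(100d)$. Each proof uses at most $20$ typical events per piece, so all of them hold with probability at least $1-\beta/2$. Note that $\log(1/\beta')\le CN\kappa$.

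Throughout, $\omega$ is a number with $\omega\ge C_0D\eta_N/\alpha$, where $C_0\geq 2$ is sufficiently large. The statements of this section then also hold for subsamples of size at least $N/3$.

Let $Z$ be the convex set of all $z\in\Theta\times\R_+$ at which $u$ is finite. Let $\varphi(z)$ and $\wh\varphi(z)$ be the CVaR of $u(z,\cdot)$ under $\Pin$ and under the empirical distribution. For a non-empty convex $Z'\subseteq Z$ and $r\ge0$ put
\[
H_{Z'}(r)=\inf_{z\in Z'}\{\varphi(z)+r\lambda\},\qquad \wh H_{Z'}(r)=\inf_{z\in Z'}\{\wh\varphi(z)+r\lambda\}.
\]
We drop the subscript if $Z'=Z$. Write $\Delta$ and $\wh\Delta$ for the mean of $\dist(\xi)$ under these two distributions, and set
\[
r_0=\frac{\eps_0-\Delta}\alpha\ge0,\qquad \bar r=\frac{\eps-\Delta}\alpha,\qquad \wh r=\frac{\eps-\wh\Delta}\alpha .
\]
Lemma~\ref{lem:dual} gives $\wh J_N(\eps)=\wh H(\wh r)$ if $\wh r>0$. Applying \eqref{weak} to an optimal coupling of $\Pin$ and $\Pout$ gives
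\begin{equation}\label{out}
\risk(\theta)\le\varphi(z)+r_0\lambda\qquad\forall z\in Z.
\end{equation}
By Hoeffding's inequality, with probability at least $1-\beta/2$ we have
\begin{equation}\label{dist}
|\wh\Delta-\Delta|\le\alpha\omega
\end{equation}
both for the full sample and for its first half. For consistent noise the left-hand side is zero. We always work on this event.

\begin{Lem}[Concentration at a fixed point]\label{lem:point}
For $z\in Z$ we have $|\wh\varphi(z)-\varphi(z)|\le2D\lambda$, and for every $y>0$
\[
\PP\big[|\wh\varphi(z)-\varphi(z)|>D\lambda y\big]\le3\exp(-\alpha Ny^2/44).
\]
\end{Lem}

The proof is in Appendix~\ref{app}. To pass from one point to all of $Z'$, we bound $u$ from below by an affine function that preserves the optimal value.

\begin{Lem}[Affine minorant]\label{lem:affine}
For all $Z'$ and $r$ there are a weight $w(\xi)\in[0,1]$ with $\E w=\alpha$ and a function $A(z,\xi)$, affine in $z$, such that for all $z\in Z'$
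\[
A(z,\xi)\le u(z,\xi)\quad\text{and}\quad\tfrac1\alpha\E\big[wA(z,\cdot)\big]\ge H_{Z'}(r)-(r+\omega/2)\lambda .
\]
Here $\xi$ follows $\Pin$, and $w$ and $A$ depend on $\xi$ only through a finite partition.
\end{Lem}

\begin{proof}
Up to a null set, partition the support of $\Pin$ into finitely many Borel cells of diameter at most $\omega/8$ and masses $p_j>0$. Let $u_j=u(\cdot,\xi_j)$ for a point $\xi_j$ in cell $j$. On that cell $|u-u_j|\le\omega\lambda/4$. By \eqref{cvar},
\[
\max_w\ \tfrac1\alpha\textstyle\sum_jp_jw_ju_j(z)+(r+\omega/4)\lambda\ge H_{Z'}(r)\qquad\forall z\in Z',
\]
where $w$ ranges over the polytope $0\le w_j\le1$, $\sum_jp_jw_j=\alpha$. By the minimax theorem \cite{Sion}, a single $w$ achieves this inequality for all $z$.

If the domains of proper convex functions $f_j$ have a common relative interior point, then $(\sum f_j)^*(0)=\min\{\sum f_j^*(y_j):\sum y_j=0\}$ \cite[Theorem~16.4]{Roc}. In other words, the $f_j$ have affine minorants whose sum is the constant $\inf\sum f_j$. Apply this to the linear term and to the terms with $w_j>0$, the latter restricted to $Z'$. We obtain affine functions $A_j\le u_j$ on $Z'$ such that the displayed inequality holds for our $w$ with $A_j$ in place of $u_j$. Set $A_j=0$ if $w_j=0$, and let $A=A_j-\omega\lambda/4$ on cell $j$.
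\end{proof}

\begin{Prop}[Optimal values]\label{prop:value}
For fixed $Z'$ and $r$, each of the following events is typical:
\[
{\rm(a)}\ \ \wh H_{Z'}(r)\le H_{Z'}(r+\omega),\qquad\qquad{\rm(b)}\ \ H_{Z'}(r)\le\wh H_{Z'}(r+\omega).
\]
\end{Prop}

\begin{proof}
If $\kappa\ge\alpha$, then $\omega\ge2D$, and both claims hold surely by Lemma~\ref{lem:point}. Assume that $\kappa<\alpha$.

(a) Take a minimizing sequence $z_k$ for $H_{Z'}(r+\omega)$. By Lemma~\ref{lem:point}, each event $\wh\varphi(z_k)\le\varphi(z_k)+\omega\lambda_k$ is typical. By Fatou's lemma, so is the event that infinitely many of them occur.

(b) Take $w$ and $A$ from Lemma~\ref{lem:affine}. For $z\in Z'$ let $\wh\tau$ be the empirical quantile with
\[
\wh\varphi(z)=\wh\tau+\tfrac1\alpha\wh\E(u-\wh\tau)_+ .
\]
On the support of $\Pin$ we have $u-\wh\tau\le2D\lambda$. Define
\[
f=w\,(A-\wh\tau)_+\le(u-\wh\tau)_+,\qquad X=\wh\tau+\tfrac1\alpha\E f,
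\]
where the expectation is over a fresh sample. As $\E w=\alpha$, Lemma~\ref{lem:affine} gives
\begin{equation}\label{X}
X\ge\tfrac1\alpha\E[wA]\ge H_{Z'}(r)-(r+\omega/2)\lambda .
\end{equation}

If $\lambda=0$, then $f=0$. Otherwise $f/(2D\lambda)=w\min\{l_+,1\}$, where $l$ belongs to a fixed vector space of functions of dimension at most $d+3$. The functions $w\min\{l_+,1\}$ form a VC-subgraph class of index $O(d)$ with envelope $w$ \cite[Lemmas~2.6.15 and~2.6.18]{VW}. For such a class, the supremum of $|\E-\wh\E|$ has mean at most $C\sqrt{d\,\E w^2/N}$ \cite[Theorems~2.6.7 and~2.14.1]{VW}. With probability $1-e^{-t}$, the supremum is at most twice its mean plus $C(\sqrt{t\,\E w^2/N}+t/N)$ \cite{Bou}. Since $\E w^2\le\alpha$ and $\kappa<\alpha$, it is typically at most $C\sqrt{\alpha\kappa}$. Hence, typically,
\begin{equation}\label{f}
\wh\tau+\tfrac1\alpha\wh\E f\ge X-\omega\lambda/2\qquad\forall z\in Z'.
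\end{equation}
The left-hand side is at most $\wh\varphi(z)$, and so \eqref{X} and \eqref{f} imply (b).
\end{proof}

Suppose that $\eps\ge\eps_0+2\alpha\omega$. Part (a), \eqref{dist}, Lemma~\ref{lem:dual} and the triangle inequality show that, typically,
\begin{equation}\label{tight}
\wh J_N(\eps)\le\wh H(\bar r+\omega)\le H(\bar r+2\omega)=J_{\Pin}(\eps+2\alpha\omega)\le J_{\rm out}(2\eps).
\end{equation}
This limits the conservatism of the certificate. For instance, if the loss of a minimizer of $\risk$ is $L$-Lipschitz on $\Xi$, then $J_{\rm out}(2\eps)\le\min\risk+2L\eps/\alpha$.

\section{Polyhedral Feasible Sets}\label{sec:poly}

We first consider the minimizers of the robust problem themselves.

\begin{As}[Polyhedral loss]\label{as:poly}
For $\Pout$-almost every $\xi$, the map $\theta\mapsto\ell_\theta(\xi)$ is a maximum of at most $\nu$ affine functions on $\Theta$.
\end{As}

For linear hypotheses this holds if $\X(s)$ is a pointed polyhedron with at most $\nu$ vertices. A linear program with $k$ inequality constraints has $\log\nu\le n\log k$, and a binary program has $\log\nu\le n$.

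\begin{Thm}[Out-of-sample guarantee for minimizers]\label{thm:poly}
Let Assumptions~\ref{as:loss}, \ref{as:data} and~\ref{as:poly} hold, and let $\eps\ge\eps_0+CD\eta_N(\nu)$. With probability at least $1-\beta$ we have $\wh J_N(\eps)\le J_{\rm out}(2\eps)$ and
\begin{equation}\label{main}
\risk(\theta)\le\wh J_N(\eps)+2\big(\wh R_N(\theta,\eps)-\wh J_N(\eps)\big)\qquad\forall\theta\in\Theta .
\end{equation}
In particular, every minimizer of $\wh R_N(\cdot,\eps)$ is certified.
\end{Thm}

Inequality \eqref{main} also covers inexact solutions, which pay twice their optimization error.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The overall optimal value is the smallest of the optimal values of the pieces, so it suffices to treat one piece. Let $\omega=C_0D\eta_N(\nu)/\alpha$ and $\eps\ge\eps_0+7\alpha\omega$. Then $\bar r\ge r_0+7\omega$, and the first claim is \eqref{tight}.

If the minimum in $\eta_N(\nu)$ equals $\alpha$, then $\omega\ge2D$. In this case \eqref{out} and Lemma~\ref{lem:point} give $\risk(\theta)\le\wh\varphi(z)+\wh r\lambda$ for all $z$, which implies \eqref{main}. From now on the minimum is attained by the second term, so that $\kappa<\alpha$.

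Put $r=\bar r+2\omega$. Let $w$, $A$, $\wh\tau$, $f$ and $X$ be as in the proof of Proposition~\ref{prop:value}(b) for $Z'=Z$. Enlarge the probability space so that each sample $\wh\xi_i$ has an unobserved partner $\xi_i'$, the pairs being independent draws from an optimal coupling of $\Pin$ and $\Pout$. With $v$ as in \eqref{weak}, define
\[
g=\big((v-\wh\tau)_+-f\big)_+ .
\]
Then
\begin{equation}\label{sandwich}
(v-\wh\tau)_+\le f+g\le(u-\wh\tau)_+\le2D\lambda .
\end{equation}

We compare $\E g$ with $\wh\E g$. For $y\ge0$, we have $g>y$ if and only if
\[
v-\wh\tau>y\quad\text{and}\quad v-\wh\tau>y+w(A-\wh\tau).
\]
By Assumption~\ref{as:poly}, $v$ is a maximum of $\nu$ affine functions of $z$. For a given pair $(\xi,\xi')$, the condition $g>y$ is thus decided by $2\nu$ strict affine inequalities in $(z,\wh\tau,y)\in\R^{d+3}$. Any $k\ge p$ halfspaces in $\R^p$ generate at most $(ek/p)^p$ membership patterns. The sets $\{g>y\}$ therefore induce at most
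\[
\Pi=\big(4eN\nu/(d+3)\big)^{d+3}
\]
subsets of any $2N$ pairs.

The relative Vapnik--Chervonenkis inequality \cite[Theorem~5.1]{BBL} states that, with probability $1-\beta'$, every set $S$ in such a class satisfies
\[
\PP(S)-\wh\PP(S)\le2\sqrt{\PP(S)\log(4\Pi/\beta')/N}.
\]
It follows that $\PP(S)\le2\wh\PP(S)+4\log(4\Pi/\beta')/N$. As $\alpha N/d\ge1$, we have
\[
\log\Pi\le4d\log\frac{2\nu}\alpha+4d\log\frac{2e\alpha N}d\le4d\log\frac{2\nu}\alpha+12\sqrt{\alpha Nd}.
\]
Hence $4\log(4\Pi/\beta')/N\le\alpha\omega/(2D)$ for $C_0$ large. Integration over $y\in[0,2D\lambda]$ shows that, typically,
\begin{equation}\label{g}
\E g\le2\wh\E g+\alpha\omega\lambda\qquad\forall z\in Z .
\end{equation}

By \eqref{sandwich} and \eqref{f} we have $\frac1\alpha\wh\E g\le\wh\varphi(z)-X+\omega\lambda/2$. Using \eqref{weak}, \eqref{sandwich}, \eqref{g} and then \eqref{X}, we obtain
\begin{align*}
\risk(\theta)-r_0\lambda&\le\cvar(v)\le X+\tfrac1\alpha\E g\\
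&\le2\wh\varphi(z)-X+2\omega\lambda\\
&\le2\wh\varphi(z)-H(r)+(r+\tfrac52\omega)\lambda .
\end{align*}
Now $H(r)\ge\wh J_N(\eps)$ by \eqref{tight}, and $r_0+r+\frac52\omega\le2\bar r-2\omega\le2\wh r$. Therefore
\[
\risk(\theta)\le2\big(\wh\varphi(z)+\wh r\lambda\big)-\wh J_N(\eps)\qquad\forall z\in Z.
\]
Minimizing over $\lambda$ and invoking Lemma~\ref{lem:dual} yields \eqref{main}.
\end{proof}

For bounded feasible sets of any shape, the minimizers are certified up to an exponentially small error.

\begin{Cor}[Bounded feasible sets]\label{cor:lip}
Let Assumptions~\ref{as:loss} and~\ref{as:data} hold. Assume that $\Theta$ lies in a ball of radius $1$ for some norm, and that $\theta\mapsto\ell_\theta(\xi)$ is $M$-Lipschitz in this norm for $\Pout$-almost every $\xi$. If $\eps\ge\eps_0+CD\eta_N(1)$, then with probability at least $1-\beta$ inequality \eqref{main} holds with $2M\exp(-\sqrt{\alpha N/d})$ added to its right-hand side.
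\end{Cor}

\begin{proof}
Let $\delta=\exp(-\sqrt{\alpha N/d})$, and let $\pi$ map $\Theta$ to a nearest point in a $\delta$-net with at most $(3/\delta)^d$ elements. In the definition of $v$, replace $\ell_\theta$ with $\ell_{\pi(\theta)}-M\delta\in[\ell_\theta-2M\delta,\ell_\theta]$. Then $v\le u$ remains true, and \eqref{weak} holds up to $2M\delta$. For each net point $v$ is affine in $z$. The count $\Pi$ is thus the one for $\nu=1$, multiplied by $(3/\delta)^d$. This adds $O(\sqrt{\alpha Nd})$ to $\log\Pi$, and the rest of the proof is unchanged.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All instances in this section satisfy the assumptions of \cite[Theorem~5.2]{MSHK}. The hypotheses are linear, $\Xi$ is a polyhedron with interior points, and $\Theta$ is a norm ball. Moreover, $\Pin=\Pout$, so that $\eps_0=\iota_N=0$. We take $D=2$; other values follow by rescaling the norm.

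\begin{Thm}[Optimality of the radii]\label{thm:lower}
Let $d=n\ge3$, $\nu\ge2$, $N\ge1$, $\alpha\in(0,1]$ and $\beta<1/256$. Each of the following holds on some instance that satisfies Assumption~\ref{as:poly}.
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.5em]
\item If $0<\eps\le cD\eta_N$, then with probability greater than $\beta$ no model at all is certified.
\item If $0<\eps\le cD\eta_N(\nu)$, then with probability greater than $\beta$ some minimizer is not certified.
\item For every estimator $\wh\theta$, randomized or not, there is a distribution under which
\[
\risk(\wh\theta)>J_{\rm out}\big(cD\min\{\alpha,\sqrt{\alpha d/N}\}\big)
\]
with probability at least $1/7$.
\end{enumerate}
\end{Thm}

The instance behind the vertex term in (ii) has many minimizers. The next theorem shows that no rule for breaking ties can remove the dependence on the feasible sets.

\begin{Thm}[Curse of dimensionality for the minimizer]\label{thm:curse}
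For all $m\ge3$ and $N\ge1$ there is an instance with $d=n=3$ and $\alpha=1$ that has the following property. For every $0<\eps\le\frac15(2N)^{-2/(m-2)}$ and every possible sample, the minimizer of $\wh R_N(\cdot,\eps)$ is unique and is not certified.
\end{Thm}

In particular, the radius $D/40$ is too small once $m\ge2+\log_2(2N)$. The instance varies with $N$, so there is no conflict with the instance-dependent bounds of \cite{LM}.

Both theorems rest on a construction in which the adversary cannot help the observer. Write $\theta=(\theta_1,\vartheta)$, and let
\[
\Theta=\{\theta:\ |\theta_1-2|\le1,\ \|\vartheta\|_\circ\le1\}
\]
for a norm $\|\cdot\|_\circ\ge\|\cdot\|_\infty$ on $\R^{n-1}$. Let $\psi_j(\theta)=\max_{y\in Y_j}\inner\theta y$ be finitely many functions, where each $Y_j$ is a finite set containing $0$ and $\psi_j\le1$ on $\Theta$. Let the points $s_j$ lie in the unit ball of a norm on $\R^{m-1}$ and have a full-dimensional convex hull. We say that they have \emph{depth} $h\in(0,1]$ if every convex combination $s=\sum_k\pi_ks_k$ satisfies $1-\pi_j\le\|s-s_j\|/h$ for all $j$. The origin and the standard basis vectors have depth $1$ in the $1$-norm. We use these signals in the proof of Theorem~\ref{thm:lower}.

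\begin{Lem}[Embedding]\label{lem:embed}
There is an instance with points $\xi_j\in\Xi$ at mutual distance at most $2$ such that $\ell_\theta(\xi_j)=\psi_j(\theta)$, and such that the feasible set at $\xi_j$ has at most $|Y_j|$ vertices. For every distribution $\mu$ on these points and every $\eps>0$,
\[
R_\mu(\theta,\eps)=\cvar^\mu(\ell_\theta)+\frac{\eps\theta_1}{h\alpha}.
\]
\end{Lem}

\begin{proof}
Let $K=\{y\in\R^n:y_1\ge|y_2|+\dots+|y_n|\}$. For $\theta\in\Theta$ we have $\|\theta\|_\infty=\theta_1\geq1$, and so $\inner\theta y\ge0$ on $K$. Let $\Xi$ consist of all $(s,s',x)$ with $s'\ge0$ such that, for some convex weights $\pi$,
\[
s=\sum_k\pi_ks_k,\qquad x\in K-\sum_k\pi_k\operatorname{conv}Y_k-\frac{s'}h(1,0,\dots,0).
\]
The signal is $(s,s')$, and the norm is $\|s\|+|s'|+\|x\|_1$. The set $\Xi$ is a polyhedron containing $\operatorname{conv}\{s_k\}\times\R_+\times K$. The loss is
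\[
\ell_\theta(s,s',x)=\inner\theta x+\frac{s'\theta_1}h+\max\Big\{\sum_k\pi_k\psi_k(\theta):\sum_k\pi_ks_k=s\Big\}.
\]
At $\xi_j=(s_j,0,0)$ the depth condition forces $\pi_j=1$. The feasible set there is $K-\operatorname{conv}Y_j$, and the loss is $\psi_j(\theta)$. The depth condition also gives
\[
\ell_\theta(\xi)\le\psi_j(\theta)+(\theta_1/h)\|\xi-\xi_j\|\qquad\forall\xi\in\Xi,
\]
with equality along the ray on which only $s'$ grows. Thus $u(\theta,\lambda,\xi_j)$ equals $\psi_j(\theta)$ if $\lambda\ge\theta_1/h$, and it is infinite otherwise. Now apply Lemma~\ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $k=\alpha N$ and $t=\log(1/\beta)>\log256$.

(i) Let $b=n-1$ and $\|\cdot\|_\circ=\|\cdot\|_\infty$. Give each of the $2b$ functions $\psi_{j,\pm}=(\theta_1\pm\vartheta_j)/4$ the probability $\alpha/(4b)$, and give the remaining mass to $\psi_0=0$. The loss is positive with probability at most $\alpha$. Hence $\risk(\theta)=\frac1\alpha\E\ell_\theta=\theta_1/8\ge1/8$.

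Let $N_{j,\pm}$ be the sample counts, and let $T=2\sum_j\min\{N_{j,+},N_{j,-}\}$. Choosing $\theta_1=1$ and the best signs $\vartheta_j=\pm1$ gives $\wh J_N(\eps)\le T/(4k)+\eps/\alpha$. So no model is certified if $T<k/2-4N\eps$. It remains to show that
\begin{equation}\label{T}
\PP\Big[T\le k/2-c\min\big\{k,\sqrt{k\max\{b,t\}}\big\}\Big]>\beta .
\end{equation}

We first treat the term involving $t$. The total count $B=\sum_j(N_{j,+}+N_{j,-})$ satisfies $B\ge T$ and is binomial with parameters $N$ and $\alpha/2$. Put $\gamma=\min\{1,\sqrt{t/(2k)}\}$ and $S=\{B\le k/2-\gamma k/4\}$. Let $\PP'$ be the binomial law with success probability $(1-\gamma)\alpha/2$. If $\gamma=1$, then $\PP'(S)=1$. Otherwise Cantelli's inequality gives $\PP'(S)\ge\gamma^2k/(\gamma^2k+8)>1/4$. The likelihood ratio ${\rm d}\PP'/{\rm d}\PP$ has second moment at most $(1+\gamma^2\alpha)^N\le e^{t/2}$. By the Cauchy--Schwarz inequality, $\PP(S)\ge e^{-t/2}/16>\beta$. This proves \eqref{T} if $t\ge b$ or $k<1$.

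Now let $k\ge1$. The difference $N_{j,+}-N_{j,-}$ has second moment $q=k/(2b)$ and fourth moment at most $q+3q^2$. By H\"older's inequality, its mean absolute value is at least $\frac12\min\{q,\sqrt q\}$. Since $T=B-\sum_j|N_{j,+}-N_{j,-}|$, we get
\[
\E T\le k/2-G,\qquad G=\tfrac14\min\{k,\sqrt{kb}\}.
\]
Resampling one observation changes $T$ by at most $2$, and it changes $T$ with probability at most $\alpha$. The Efron--Stein inequality therefore bounds the variance of $T$ by $2k$. As $G^2\ge k/16$, Cantelli's inequality gives $\PP[T\le k/2-G/2]\ge1/129>\beta$. This completes the proof of \eqref{T}.

(ii) In view of (i), it suffices to treat $\eps\le c\min\{\alpha,(n/N)\log(2\nu/\alpha)\}$. Split $\vartheta$ into $b=\lfloor(n-1)/2\rfloor$ planar blocks $\vartheta^i$ and at most one further coordinate. Let $\|\cdot\|_\circ$ be the largest Euclidean norm of these parts. Set
\[
q_0=\min\Big\{\frac\alpha4,\frac b{4N}\log\frac{2\nu}\alpha\Big\},\qquad M=\Big\lceil\frac{\nu-1}{q_0}\Big\rceil\ge\frac{2\nu}\alpha,\qquad q=\frac{\nu-1}M\in[q_0/2,q_0].
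\]
Let $p_1,\dots,p_M$ be equally spaced unit vectors in the plane, and let $\gamma=\cos(2\pi/M)\in[0,1)$. A sample consists of a uniformly random block $i$ and an independent uniformly random set $S\subset\{1,\dots,M\}$ of size $\nu-1$. Its loss is
\[
\psi_{i,S}(\theta)=\max_{j\in S}\frac{(\inner{p_j}{\vartheta^i}-\gamma\theta_1)_+}{1-\gamma}.
\]
If $\theta_1=1$ and $\vartheta^i=p_j$, then this loss is the indicator of $j\in S$.

Call $j$ \emph{missed} in block $i$ if it lies in none of the sets sampled with $i$. Condition on the sampled blocks. At least half of the blocks occur at most $2N/b$ times. In such a block the number $U$ of missed indices satisfies
\[
\E U\ge M(1-q)^{2N/b}\ge Me^{-4q_0N/b}\ge1 .
\]
The events that two distinct indices are missed are negatively correlated. Thus $\E U^2\le\E U+(\E U)^2$, and $\PP[U\ge1]\ge1/2$. The fraction $F$ of blocks with a missed index therefore has mean at least $1/4$, which implies $\PP[F\ge1/8]\ge1/7$.

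Choose $\theta_1=1$, let $\vartheta^i=p_j$ for a missed $j$ whenever there is one, and set all other coordinates to zero. This model has zero loss on the sample. By Lemma~\ref{lem:embed} it is a minimizer, and $\wh J_N(\eps)=\eps/\alpha$. Its risk is $qF/\alpha$. With probability at least $1/7$, it is thus not certified at any radius $\eps<q_0/16$.

(iii) Take the losses of (i) with probabilities $\alpha(1\mp\gamma\sigma_j)/(4b)$, where $\sigma\in\{-1,1\}^b$ and $\gamma=\frac12\min\{1,\sqrt{b/k}\}$. Then
\[
\risk(\theta)=\frac18\Big(\theta_1-\frac\gamma b\sum_j\sigma_j\vartheta_j\Big),\qquad J_{\rm out}(\eps)=\frac{1-\gamma}8+\frac\eps\alpha .
\]
The laws of the sample for two sign vectors that differ in one entry have relative entropy at most $3k\gamma^2/(2b)\le3/8$. By Pinsker's inequality, their total variation distance is below $1/2$. For uniformly random $\sigma$, the fraction $F$ of indices with $\sigma_j\wh\vartheta_j\le0$ therefore has mean at least $1/4$. Hence $\PP[F\ge1/8]\ge1/7$ for some $\sigma$. On this event $\risk(\wh\theta)\ge(1-\gamma)/8+\gamma/64$, which exceeds $J_{\rm out}(\eps)$ for all $\eps<\alpha\gamma/64$.
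\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curse}]
Let $\delta=(2N)^{-1/(m-2)}$. By a volume comparison, the Euclidean unit ball of $\R^{m-2}$ contains $2N$ points at mutual distance at least $\delta$. Lift them to the unit sphere of $\R^{m-1}$, and extend them to a maximal $\delta$-separated subset $\{s_j\}$ of the sphere. By maximality its convex hull is full-dimensional. Since $\inner{s_j}{s_j-s_k}\ge\delta^2/2$ for $k\ne j$, it has depth $h=\delta^2/2$ in the Euclidean norm. The data are uniformly distributed on $\xi_1,\dots,\xi_{2N}$, and all other points carry the zero loss.

Let $\|\cdot\|_\circ=\|\cdot\|_2$ and $b_j=\frac12(1,(N+1)^{-j})$. For each possible vector $\mathbf n=(n_1,\dots,n_{2N})$ of sample counts, let $p_{\mathbf n}$ be the unit vector opposite to $\sum_jn_jb_j$. These vectors are distinct, because expansions in base $N+1$ are unique. Let $\gamma\in[0,1)$ be the largest inner product of two distinct ones, and define
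\[
\psi_j(\theta)=\max\Big\{\frac{\theta_1+\inner{b_j}\vartheta}{16},\ \max_{\mathbf n:\,n_j=0}\frac{(\inner{p_{\mathbf n}}\vartheta-\gamma\theta_1)_+}{1-\gamma}\Big\}.
\]
For a sample with counts $\mathbf n$, Lemma~\ref{lem:embed} gives
\[
\wh R_N(\theta,\eps)\ge\frac1{16}\Big(\theta_1+\frac1N\sum_jn_j\inner{b_j}\vartheta\Big)+\frac{\eps\theta_1}h .
\]
The right-hand side has the unique minimizer $\wh\theta=(1,p_{\mathbf n})$ on $\Theta$. At $\wh\theta$ the inner maximum in $\psi_j$ vanishes for every sampled $j$, so equality holds. Thus $\wh\theta$ is the unique minimizer of $\wh R_N(\cdot,\eps)$, and $\wh J_N(\eps)\le1/16+\eps/h$.

At least $N$ of the $2N$ points are not sampled, and each of them has $\psi_j(\wh\theta)=1$. So $\risk(\wh\theta)\ge1/2$. This exceeds $\wh J_N(\eps)$ whenever $\eps<7h/16=\frac7{32}(2N)^{-2/(m-2)}$.
\end{proof}

\section{General Convex Hypotheses}\label{sec:center}

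The bad minimizer in Theorem~\ref{thm:curse} is an extreme point of the set of near-optimal models. We now show that the center of such a set cannot be bad. Let $N\ge2$ and $\omega=C_0D\eta_N/\alpha$, and split the sample into two parts of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Superscripts refer to these parts.

\begin{Def}[Centered estimator]\label{def:center}
Restrict $\Theta$ to a piece on which $\wh J_N(\eps)$ is attained.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=2.5em]
\item Solve the robust problem of radius $\eps_0+9\alpha\omega$ on the first part, in the dual form of Lemma~\ref{lem:dual}. Call the solution $(\wh\theta,\wh\lambda)$. If $\wh\lambda=0$, return $\bar\theta_N=\wh\theta$.
\item Otherwise let $\bar\theta_N$ be the centroid of the compact convex set
\[
\wh K=\Big\{\theta\in\Theta:\ \wh\varphi^{(2)}(\theta,\wh\lambda)\le\min_{\theta'\in\Theta}\wh\varphi^{(2)}(\theta',\wh\lambda)+3\omega\wh\lambda\Big\},
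\]
or a point drawn uniformly at random from $\wh K$.
\end{enumerate}
\end{Def}

The problem in step~(1) is well posed on the event \eqref{dist}. Outside that event the output is immaterial.

\begin{Thm}[Out-of-sample guarantee for the centered estimator]\label{thm:center}
Let Assumptions~\ref{as:loss} and~\ref{as:data} hold, and let $\eps\ge\eps_0+CD\eta_N$. With probability at least $1-\beta$,
\[
\risk(\bar\theta_N)\le\wh J_N(\eps)\le J_{\rm out}(2\eps).
\]
\end{Thm}

By Theorem~\ref{thm:lower}(i), no rule for selecting a model is certified at a radius of smaller order. By Theorem~\ref{thm:lower}(iii), the bound in terms of $J_{\rm out}$ has the optimal order in $d$, $N$ and $\alpha$ among all estimators. For linear hypotheses, step~(1) is the conic program of \cite{MSHK}, and $\wh K$ is the projection of a sublevel set of that program with $\lambda$ frozen. It can be sampled by standard random walks for convex bodies \cite{LV}.

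We first analyze step~(2) for a deterministic multiplier. Put $\chi(\lambda)=\min_{\theta\in\Theta}\varphi(\theta,\lambda)$, which is a convex function with values in $[0,\infty]$.

\begin{Lem}[Centering]\label{lem:center}
Fix $\lambda>0$ with $\chi(\lambda)<\infty$. With probability at least $1-5\beta'$, the output $\bar\theta$ of step~(2) for $\wh\lambda=\lambda$ satisfies $\varphi(\bar\theta,\lambda)\le\chi(\lambda)+6\omega\lambda$.
\end{Lem}

\begin{proof}
We suppress $\lambda$ and the superscript, and write $\delta=\omega\lambda$. The set $\Theta_\lambda=\{\theta:(\theta,\lambda)\in Z\}$ is convex, bounded and deterministic. Volumes are taken in its affine hull. Let
\[
K_j=\{\theta\in\Theta_\lambda:\varphi(\theta)\le\chi+j\delta\}.
\]
Shrinking $\Theta_\lambda$ or $K_j$ towards a minimizer of $\varphi$ shows that $\vol K_1>0$ and $\vol K_j\le j^d\vol K_1$.

Put $q=\beta'^2\,6^{-d}/4$. If $C_0$ is large enough, Lemma~\ref{lem:point} gives
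\begin{equation}\label{q}
\PP\big[|\wh\varphi(\theta)-\varphi(\theta)|>j\delta\big]\le q^j\qquad\forall\theta\in\Theta_\lambda,\ j=1,2,\dots
\end{equation}
Proposition~\ref{prop:value} with $Z'=\Theta_\lambda\times\{\lambda\}$ shows that $|\min\wh\varphi-\chi|\le\delta$ with probability at least $1-2\beta'$. In that case
\[
\{\wh\varphi\le\chi+2\delta\}\subseteq\wh K\subseteq\{\wh\varphi\le\chi+4\delta\}.
\]
By \eqref{q}, Fubini's theorem and Markov's inequality, typically at least half of the volume of $K_1$ satisfies $\wh\varphi\le\varphi+\delta$. Then $\vol\wh K\ge\frac12\vol K_1$.

Next consider
\[
I=\int_{\{\wh\varphi\le\chi+4\delta\}}\big(\varphi(\theta)-\chi-5\delta\big)_+\,{\rm d}\theta .
\]
A point of $K_{j+5}\setminus K_{j+4}$ with $j\ge1$ contributes at most $j\delta$ to the integrand. By \eqref{q}, it lies in the domain of integration with probability at most $q^j$. Using $j+5\le6^j$ and $j\le2^{j-1}$, we find
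\[
\E I\le\delta\vol K_1\sum_{j\ge1}j\,(j+5)^dq^j\le\tfrac12\beta'^2\,\delta\vol K_1 .
\]
So typically $I\le\frac12\beta'\delta\vol K_1\le\beta'\delta\vol\wh K$. The average of $(\varphi-\chi-5\delta)_+$ over $\wh K$ is then at most $\beta'\delta$. The claim follows from Jensen's inequality for the centroid, and from Markov's inequality for a random point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
We may run steps (1) and (2) on every piece and prove the claim for each of them. The piece selected in Definition~\ref{def:center} then yields the theorem. Let $\eps\ge\eps_0+13\alpha\omega$. The second inequality is \eqref{tight}.

Put $H^\star=H(r_0+11\omega)$. By Proposition~\ref{prop:value}(b) and \eqref{dist}, typically
\[
H^\star\le\wh H(r_0+12\omega)\le\wh J_N(\eps).
\]
It thus suffices to prove that $\risk(\bar\theta_N)\le H^\star$.

By \eqref{dist}, step~(1) minimizes $\wh\varphi^{(1)}(z)+r_1\lambda$ for some $r_1\in[r_0+8\omega,r_0+10\omega]$. By Proposition~\ref{prop:value}(a), typically
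\begin{equation}\label{step1}
\wh\varphi^{(1)}(\wh\theta,\wh\lambda)+r_1\wh\lambda\le H^\star .
\end{equation}
If $\wh\lambda=0$, then $u(\wh\theta,0,\cdot)$ is constant. Hence $\varphi$ and $\wh\varphi^{(1)}$ agree at $(\wh\theta,0)$, and the claim follows from \eqref{out} and \eqref{step1}.

Suppose now that $\wh\lambda>0$. Since $\chi$ is convex, the set
\[
\Lambda=\{\lambda\ge0:\chi(\lambda)+(r_0+6\omega)\lambda\le H^\star\}
\]
is an interval, and it is deterministic. The points of $Z$ with $\lambda\notin\Lambda$ thus form at most two convex sets $Z'$, each with $H_{Z'}(r_0+6\omega)\ge H^\star$. By Proposition~\ref{prop:value}(b), all these points typically satisfy
\[
\wh\varphi^{(1)}(z)+(r_0+7\omega)\lambda\ge H^\star .
\]
As $r_1>r_0+7\omega$ and $\wh\lambda>0$, inequality \eqref{step1} forces $\wh\lambda\in\Lambda$.

The second part of the sample is independent of $\wh\lambda$, so Lemma~\ref{lem:center} applies conditionally on the first part. Together with \eqref{out} it gives
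\[
\risk(\bar\theta_N)\le\varphi(\bar\theta_N,\wh\lambda)+r_0\wh\lambda\le\chi(\wh\lambda)+(r_0+6\omega)\wh\lambda\le H^\star .\qedhere
\]
\end{proof}

Finally, we return to the tail condition used in \cite[Proposition~4.4]{MSHK}.

\begin{Cor}[Light tails]\label{cor:tails}
Instead of a bounded support, assume that $\E^{\Pin}\exp(\|\xi\|^a)\le B$ for some $a\ge1$. Let $N\ge2$ and $L=\log^{1/a}(2BN/\beta)$. Then Theorems~\ref{thm:poly} and~\ref{thm:center} hold with $D=2L$ and with $\eps_0+2L/N$ in place of $\eps_0$.
\end{Cor}

\begin{proof}
Let $\PP'$ be $\Pin$ conditioned on $\|\xi\|\le L$. The discarded mass is at most $q=Be^{-L^a}=\beta/(2N)$. With probability at least $1-\beta/2$ all samples lie in this ball, and given this event they are independent draws from $\PP'$. Since $L\ge1$,
\[
W(\PP',\Pin)\le2Lq+\int_L^\infty Be^{-y^a}\,{\rm d}y\le(2L+1)q\le2L/N .
\]
Apply the theorems to $\PP'$ with $\beta/2$ in place of $\beta$.
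\end{proof}

\begin{Rem}[Scope]
The radii are sharp in the worst case over instances with bounded data and no measurement noise. We have not optimized the constants, and we do not claim that the term $\iota_N$ or the factor $L$ is optimal. The results concern the $1$-Wasserstein ball, the CVaR (including the expectation) and losses that are convex in $\theta$, which is the setting of \cite[Theorem~5.2]{MSHK}. The slower guarantee of \cite[Proposition~4.4]{MSHK} also applies to other risk measures and to non-convex losses. Theorem~\ref{thm:center} covers quadratic hypotheses statistically, but it does not make their worst-case risk tractable.
\end{Rem}

\appendix
\section{Auxiliary Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
We first show that, for every $\lambda\ge0$,
\begin{equation}\label{lagr}
\sup_{\Q}\Big\{\cvar^\Q(\ell_\theta)-\frac\lambda\alpha W(\Q,\mu)\Big\}=\cvar^\mu(u)-\frac\lambda\alpha\Delta_\mu ,
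\end{equation}
where $\Q$ ranges over the distributions on $\Xi$ with finite first moment. The inequality ``$\le$'' follows from \eqref{weak}.

For the converse, let $w(\xi)$ be an optimal weight in \eqref{cvar} for $u$. With probability $w(\xi)$, move $\xi$ to a point $\xi'$ that nearly attains the supremum defining $u$. Otherwise move it to a point of $\Xi$ that is nearly closest. By Lipschitz continuity in $\xi$, both targets can be chosen constant on the cells of a fine finite partition. The resulting distribution $\Q$ satisfies, up to an arbitrarily small error,
\begin{align*}
\alpha\cvar^\Q(\ell_\theta)-\lambda W(\Q,\mu)&\ge\E\big[w\,(\ell_\theta(\xi')-\lambda\|\xi-\xi'\|)\big]-\lambda\E\big[(1-w)\dist(\xi)\big]\\
&\ge\E[wu]-\lambda\Delta_\mu .
\end{align*}
If $u$ is infinite, the same construction with $w=\alpha$ makes the left-hand side arbitrarily large. This proves \eqref{lagr}.

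The CVaR is concave in $\Q$, and $W$ is convex in $\Q$. Hence $R_\mu(\theta,\cdot)$ is concave and non-decreasing on $[\Delta_\mu,\infty)$. It is finite because $\ell_\theta$ grows at most linearly. At $\eps>\Delta_\mu$ it therefore has a supergradient $\lambda/\alpha\ge0$. For this $\lambda$, the left-hand side of \eqref{lagr} equals $R_\mu(\theta,\eps)-\lambda\eps/\alpha$. For every other $\lambda$, it is at least $R_\mu(\theta,\eps)-\lambda\eps/\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
On the support of $\Pin$, the function $u(z,\cdot)$ takes values in an interval of length $2D\lambda$. This gives the first claim. For the second we may assume that $\lambda>0$ and $x=y/2<1$. Rescale $u(z,\cdot)$ affinely to a variable $Y\in[0,1]$, and let $\tau$ and $w$ be optimal in \eqref{cvar} under $\Pin$. The empirical quantile of $Y$ lies in $[0,1]$. Therefore the empirical CVaR satisfies
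\[
\tfrac1\alpha\wh\E[wY]-\big(\tfrac1\alpha\wh\E w-1\big)_+\ \le\ \wh{\cvar}(Y)\ \le\ \tau+\tfrac1\alpha\wh\E(Y-\tau)_+ .
\]
The variables $wY$, $w$ and $(Y-\tau)_+$ lie in $[0,1]$ and have mean at most $\alpha$. If $|\wh{\cvar}(Y)-\cvar(Y)|>x$, then one of their three sample averages deviates from its mean by more than $\alpha x/2$ in a prescribed direction. By Bernstein's inequality, each such deviation has probability at most $\exp(-\alpha Nx^2/11)$.
\end{proof}

\end{document}
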